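\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gap}[1]{\langle #1\rangle}
\newcommand{\dw}{\check\omega}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\sgn}{sgn}

\title[The Busemann process of the beta-gamma polymers]
{The Busemann process of the beta-gamma polymers and the gamma process}
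\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint law, over all directions, of the Busemann
functions of the four beta-gamma directed polymers on $\ZZ^2$: the beta
random walk in random environment, and the inverse-beta, strict-weak
and inverse-gamma polymers. Every finite-dimensional distribution is
that of ratios of partition functions in a finite staircase of
independent weights. At one vertex, the limiting transition
probability, as a function of the direction, is a cross-ratio of four
values of a gamma process. Along a row or an antidiagonal, the law is
given by a multiline construction. The proofs treat the four models as
a single family indexed by three points on a circle, and remove one
direction at a time by a Darboux transformation. We deduce that the
exceptional directions are countable and dense, and that ratios of
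partition functions of $k$ non-intersecting paths converge almost
surely to a limit with an explicit law.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Busemann function} of a directed polymer is a limit of ratios
of partition functions whose common endpoint goes to infinity in a
given direction. Taken together over all directions, these limits form
the \emph{Busemann process}, which generates semi-infinite Gibbs
measures and couples the stationary versions of the model \cite{JR}.
Four polymers on $\ZZ^2$ are solvable because of the algebra of beta and
gamma variables. They are the inverse-gamma (or log-gamma) polymer
\cite{Sep}, the strict-weak polymer \cite{CSS,OO}, the beta random walk
in random environment \cite{BC}, and the inverse-beta polymer
\cite{TLD}. Chaumont and Noack \cite{CN} characterized these four
\emph{beta-gamma polymers} by their Burke property.

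For a single direction the relevant laws are explicit: the stationary
models were found in \cite{Sep,CSS,Thi,BRS}, and the Busemann limits
were obtained in \cite{GRSY} for the inverse-gamma polymer and in
\cite{BRS} for the beta walk. The joint law of several directions is
harder to find. Building on the multiline queues of Ferrari and Martin
\cite{FM}, Fan and Sepp\"al\"ainen \cite{FS} found it along a row for
exponential last-passage percolation. Bates, Fan and Sepp\"al\"ainen
\cite{BFS} did the same for the inverse-gamma polymer, and
\cite{GRSS} treats the O'Connell--Yor polymer and the KPZ equation.
Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} then
described the joint law on an arbitrary finite set of edges for
exponential last-passage percolation.

What is the Busemann process of the remaining beta-gamma polymers? As
far as we know, no joint law of even two directions has been given for
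the beta walk, the strict-weak polymer or the inverse-beta polymer. We
find all finite-dimensional distributions of the process for all four
models; see Theorem~\ref{thm:main}. They are especially simple at a
single vertex (Theorem~\ref{thm:vertex}) and along a line
(Theorem~\ref{thm:line}).

Our method is to regard the four models as one family, indexed by three
points $a,b,c$ of the circle $\RR\cup\{\infty\}$. A direction
corresponds to a fourth point, and the Burke property amounts to
changing the diagonal of a quadrilateral. A discrete version of the
Darboux--Crum transformation \cite{Crum} then removes one direction at
a time. Even if one cares only about the beta walk, the other models
are needed, since its Busemann process is described using inverse-beta
weights.

Several ingredients have appeared before. Theorem~\ref{thm:main} has
the same form as the zero-temperature theorem of \cite{BEMSS}, which is
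proved there by permutation invariance and inhomogeneous Busemann
functions. For inverse-gamma weights, the staircase environment occurs
in Chaumont's thesis and in work of Barraquand and Le Doussal
\cite{BLD} on stationary non-intersecting paths. The latter conjectures
a link with limits in several directions; see the discussion in
\cite[Section~2.2]{BEMSS}. Dauvergne and Zhang \cite{DZ} use a related
environment to construct jointly stationary measures in a half-space.
The dual weights and the corner-flipping induction that we use go back,
for polymers, to \cite{Sep}, and beta weights with three families of
parameters occur in \cite{Kor}. Ayyer, Martin and Williams \cite{AMW}
prove stationarity for a multispecies PushTASEP by showing that two
consecutive rows of a multiline diagram have the same law;
Lemma~\ref{lem:rows} plays that role here. At zero temperature,
Busemann functions for several paths are studied in \cite{DV}.

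\subsection{Definition of the beta-gamma polymers}

Let $\Gamma\colon\RR\to\RR$ be a two-sided \emph{gamma process}. Thus
$\Gamma(0)=0$, the increments are independent, and
$\Gamma(t)-\Gamma(s)$ has the gamma law with shape $t-s$ and scale $1$.
Almost surely $\Gamma$ is strictly increasing and has a dense set of
jumps. For distinct points $s,t$ of the circle
$\TT=\RR\cup\{\infty\}$, put
\[
\gap{st}=
\begin{cases}
|\Gamma(s)-\Gamma(t)| & \text{if $s,t\in\RR$},\\
1 & \text{if $s=\infty$ or $t=\infty$}.
\end{cases}
\]
For distinct $a,b,c\in\TT$, let $\mu(a,b;c)$ be the law of the pair
\begin{equation}\label{eq:W}
W(a,b;c)=\left(\frac{\gap{ac}}{\gap{ab}},\ \frac{\gap{bc}}{\gap{ab}}\right).
\end{equation}

In the \emph{$(a,b;c)$-polymer}, the vertices $x\in\ZZ^2$ carry
independent pairs $\omega_x=(\omega^1_x,\omega^2_x)$ with law
$\mu(a,b;c)$, and the edge from $x$ to $x+e_i$ has weight $\omega^i_x$.
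The weight of an up-right path is the product of its edge weights. The
\emph{partition function} $Z(x,y)$ is the total weight of the paths
from $x$ to $y$, with $Z(x,x)=1$. A function $f$ is \emph{harmonic} at
$x$ if
\[
f(x)=\omega^1_xf(x+e_1)+\omega^2_xf(x+e_2).
\]

Translating or reflecting the three parameters does not change
$\mu(a,b;c)$, and exchanging $a$ with $b$ exchanges the two axes. Up to
these operations, every triple is one of the following. Here
$\alpha,\beta>0$, $B$ has law $\mathrm{Beta}(\alpha,\beta)$, and $G$
has law $\mathrm{Gamma}(\alpha)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\text{Model} & (a,b,c) & (\omega^1,\omega^2) & J\\
\hline
\text{beta walk} & (\alpha,-\beta,0) & (B,\,1-B) & \TT\setminus[-\beta,\alpha]\\
\text{inverse-beta} & (\alpha,0,-\beta) & (B^{-1},\,B^{-1}-1) & (0,\alpha)\\
\text{inverse-gamma} & (\alpha,0,\infty) & (G^{-1},\,G^{-1}) & (0,\alpha)\\
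\text{strict-weak} & (\alpha,\infty,0) & (G,\,1) & (\alpha,\infty)\\
\hline
\end{array}
\]
Some of the literature attaches the pair of weights to the two incoming
edges of a vertex; the conventions differ by a half-turn of the lattice.

The last column shows the open arc $J$ of $\TT$ that has endpoints $a$
and $b$ and does not contain $c$. We order it, together with its
endpoints, from $a$ to $b$, and write $\prec$ for this order. Let
$J_0=J\cap\RR$, so that $J_0=J$ except for the beta walk.

The arc $J$ parametrizes directions. Let $\psi$ be the digamma
function, let $\kappa(t)=\sgn(t)\psi'(|t|)$, and set
$\kappa(z-\infty)=0$. Define $\xi(z)=(\xi_1(z),1-\xi_1(z))$ by
\begin{equation}\label{eq:xi}
\xi_1(z)=\frac{\kappa(z-a)-\kappa(z-c)}{\kappa(z-a)-\kappa(z-b)}
\qquad(z\in J_0),
\end{equation}
and by $\xi_1(\infty)=(a-c)/(a-b)$ if $\infty\in J$. In the latter case
$\xi(\infty)$ is the mean velocity of the beta walk. The \emph{level}
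of $x=(i,j)$ is $|x|=i+j$. A sequence of vertices $y_n$ \emph{has
direction} $\zeta$ if $|y_n|\to\infty$ and $y_n/|y_n|\to\zeta$.

\subsection{Main results}

The first statement defines the Busemann process. It is known for the
inverse-gamma polymer and the beta walk \cite{GRSY,BRS}, and we prove
it for all four models together with Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limit}
The map $\xi_1$ is a decreasing homeomorphism from $(J,\prec)$ onto
$(0,1)$. For each $z\in J$ there is a random positive harmonic function
$h_z$ on $\ZZ^2$ such that, almost surely,
\[
h_z(x)=\lim_{n\to\infty}\frac{Z(x,y_n)}{Z(0,y_n)}
\]
for every $x\in\ZZ^2$ and every sequence $y_n$ with direction $\xi(z)$.
If $\infty\in J$, then $h_\infty=1$.
\end{proposition}

The usual Busemann function is $\log h_z(x)-\log h_z(x')$. We describe
the joint law of the $h_z$ using the following finite environment,
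which is illustrated in Figure~\ref{fig:staircase}.

\begin{definition}\label{def:staircase}
Let $\bz=(z_1\prec\dots\prec z_k)$ be points of $J_0$, and let
$m,n\geq0$. Give the rows and the columns of $\ZZ_{\geq0}^2$, numbered
from $0$, the parameters
\[
(a_0,a_1,\dots)=(\underbrace{a,\dots,a}_{n},z_1,\dots,z_k),\qquad
(b_0,b_1,\dots)=(\underbrace{b,\dots,b}_{m},z_k,\dots,z_1).
\]
Let $v_l=(m+k-l,\,n+l-1)$ be the vertex whose row and column both have
parameter $z_l$. The \emph{$(m,n)$-staircase} consists of the vertices
$x\geq0$ such that $x\leq v_l$ coordinatewise for some $l$. Its
vertices $(i,j)$ other than $v_1,\dots,v_k$ satisfy $a_j\prec b_i$, and
they carry independent weights with laws $\mu(a_j,b_i;c)$. We write
$f_l(x)=Z(x,v_l)$ for the partition functions in this environment.
\end{definition}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccc}
(z_3,b)&(z_3,b)&v_3&&\\
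(z_2,b)&(z_2,b)&(z_2,z_3)&v_2&\\
(z_1,b)&(z_1,b)&(z_1,z_3)&(z_1,z_2)&v_1\\
(a,b)&(a,b)&(a,z_3)&(a,z_2)&(a,z_1)
\end{array}
\]
\caption{The $(2,1)$-staircase for $k=3$, with the origin at the bottom
left. A vertex marked $(s,t)$ has weights with law $\mu(s,t;c)$.}
\label{fig:staircase}
\end{figure}

\begin{theorem}\label{thm:main}
Let $z_1\prec\dots\prec z_k$ be points of $J_0$, and let $m,n\geq0$.
Then
\[
\bigl(h_{z_l}(x)\bigr)_{l,x}\eqd\bigl(f_l(x)/f_l(0)\bigr)_{l,x},
\]
where $1\leq l\leq k$ and $x\in[0,m]\times[0,n]$, and the right side is
computed in the $(m,n)$-staircase. The identity holds jointly with the
weights at the vertices of $[0,m)\times[0,n)$.
\end{theorem}

So any finite part of the Busemann process can be sampled exactly from
finitely many gamma variables. At one vertex, the gamma process that
defines the weights also supplies all the directions.

\begin{theorem}\label{thm:vertex}
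In the sense of finite-dimensional distributions,
\[
\Bigl(\omega_0,\ \bigl(h_z(e_1),h_z(e_2)\bigr)_{z\in J}\Bigr)
\eqd
\left(W(a,b;c),\
\left(\frac{\gap{zb}}{\gap{zc}},\frac{\gap{za}}{\gap{zc}}\right)_{z\in J}\right).
\]
\end{theorem}

\begin{example}
For the beta walk, $Z(x,y)$ is the quenched probability that the walk
started at $x$ visits $y$. Condition the walk from $0$ to visit $y_n$,
where $y_n$ has direction $\xi(z)$. The probability that its first step
is $e_1$ tends to $\omega_0^1h_z(e_1)$. As a process in
$z\notin[-\beta,\alpha]$, this limit has the law of the cross-ratio
\[
\frac{\Gamma(\alpha)}{\Gamma(\alpha)-\Gamma(-\beta)}\cdot
\frac{\Gamma(z)-\Gamma(-\beta)}{\Gamma(z)}.
\]
The ranges $z>\alpha$ and $z<-\beta$ correspond to the two sides of the
mean velocity. For the inverse-gamma polymer, the theorem says that
$h_z(e_1)$ is itself a gamma process on $(0,\alpha)$. This recovers the
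independence of the increments of $\log h_z(e_1)$ proved in \cite{BFS}.
\end{example}

Call $z\in J$ \emph{exceptional} if $Z(x,y_n)/Z(0,y_n)$ fails to
converge for some $x$ and some sequence $y_n$ with direction $\xi(z)$.

\begin{corollary}\label{cor:exceptional}
Almost surely, the exceptional points form a countable dense subset of
$J$.
\end{corollary}

We next describe the process on an infinite line. Given positive
numbers $p^l_i,q^l_i$ for $1\leq l\leq k$ and $i\in\ZZ$, define
functions $H_l$ on $\ZZ$ and operators $Q_l$ by
\begin{equation}\label{eq:HQ}
H_l(0)=1,\qquad H_l(i+1)=p^l_iH_l(i),\qquad
(Q_l\phi)(i)=H_l(i)\sum_{j<i}\frac{q^l_j\,\phi(j)}{H_l(j+1)}.
\end{equation}

\begin{theorem}\label{thm:line}
Let $z_1\prec\dots\prec z_k$ be points of $J_0$, and let the pairs
$(p^l_i,q^l_i)$ be independent with laws $\mu(z_l,b;a)$. Then the
functions $\phi_l=Q_1\cdots Q_{l-1}H_l$ are almost surely finite, and
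\[
\bigl(h_{z_l}(-i,i)\bigr)_{1\leq l\leq k,\ i\in\ZZ}\eqd
\bigl(\phi_l(i)/\phi_l(0)\bigr)_{1\leq l\leq k,\ i\in\ZZ}.
\]
The same holds for $h_{z_l}(-i,0)$ if the laws are $\mu(z_l,b;c)$
instead.
\end{theorem}

The antidiagonal is a fixed-time slice for the random walk. For the
inverse-gamma polymer, the statement about rows and the density of the
discontinuities of the Busemann process are due to \cite{BFS}.

Finally we consider several paths. By a \emph{$k$-tuple} we mean $k$
distinct vertices on a common level, listed by increasing second
coordinate. For $k$-tuples $X$ and $Y$, let $Z(X,Y)$ be the total
weight of the families of $k$ vertex-disjoint paths from $X$ to $Y$. We
identify a $k$-tuple $X$ on level $0$ with the list $i_1<\dots<i_k$ of
its second coordinates, and set
\begin{equation}\label{eq:Psi}
\Psi(X)=\sum\ \prod_{l=1}^{k}\left(\prod_{r=1}^{k-l+1}H_l(i^l_r)\
\prod_{r=1}^{k-l}\frac{q^l_{i^{l+1}_r}}{H_l(i^{l+1}_r+1)}\right).
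\end{equation}
This is a finite sum over the triangular arrays of integers $(i^l_r)$
with $i^1_r=i_r$ and $i^l_r\leq i^{l+1}_r<i^l_{r+1}$.

\begin{theorem}\label{thm:paths}
Let $z_1\preceq\dots\preceq z_k$ be points of $J$, not necessarily
distinct. Almost surely the following holds. For all $k$-tuples $X,X'$
on level $0$, and every sequence of $k$-tuples $Y_n$ whose $l$th vertex
has direction $\xi(z_l)$ for each $l$, the ratio
$Z(X',Y_n)/Z(X,Y_n)$ converges to a limit that does not depend on the
sequence. These limits are jointly distributed as $\Psi(X')/\Psi(X)$,
where the pairs $(p^l_i,q^l_i)$ are independent with laws
$\mu(z_l,b;a)$.
\end{theorem}

This is a lattice form of the long-time limit proposed in \cite{BLD}
for continuum polymers; we do not treat the continuum model.

\begin{example}
Take $k$ non-colliding beta walks, all with the mean velocity, so that
$z_1=\dots=z_k=\infty$. Then $H_l=1$, and the $q^l_i$ are independent
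$\mathrm{Gamma}(\alpha+\beta)$ variables. Counting the arrays gives
\[
\EE\,\Psi(X)=(\alpha+\beta)^{\binom k2}\prod_{r<s}\frac{i_s-i_r}{s-r}.
\]
Thus $\Psi$ is a random version of the Vandermonde determinant that
governs non-colliding walks in a constant environment.
\end{example}

We proceed in the following order. Section~\ref{sec:basic} establishes
the independence properties of the weights, including the Burke
property. Section~\ref{sec:staircases} introduces the Darboux transform
and shows that staircases of different sizes are consistent.
Section~\ref{sec:proof} identifies their limit with the Busemann
process, which proves Proposition~\ref{prop:limit} and
Theorem~\ref{thm:main}. The laws at a vertex and on a line are derived
in Section~\ref{sec:laws}, and non-intersecting paths are treated in
Section~\ref{sec:paths}.

\section{Basic properties of the weights}\label{sec:basic}

All the distributional identities in this paper come from one lemma,
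which we prove first. We then deduce the Burke property in the form
that we need.

\subsection{Shapes and gluing}

Let $s,u,t,w$ be distinct points of $\TT$ in cyclic order, with either
orientation. Since $\Gamma$ is increasing, we have the \emph{Ptolemy
relation}
\begin{equation}\label{eq:ptolemy}
\gap{st}\gap{uw}=\gap{su}\gap{tw}+\gap{ut}\gap{sw}.
\end{equation}
If one of the points is $\infty$, this is the additivity of increments.

For a finite set $S\subset\TT$ with at least three points, the
\emph{shape} $\sigma(S)$ is the array $(\gap{st})_{s\neq t\in S}$,
considered up to a common positive factor. It determines the shapes of
subsets of $S$. The shape $\sigma(a,b,c)$ and the pair $W(a,b;c)$
determine each other.

\begin{lemma}\label{lem:glue}
Let $s,t\in S$, and let $S_1,S_2$ be the intersections of $S$ with the
two closed arcs joining $s$ and $t$. Suppose each has at least three
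points. Then $\sigma(S_1)$ and $\sigma(S_2)$ are independent, and
together they determine $\sigma(S)$.
\end{lemma}

\begin{proof}
Scale the two arrays so that their entries $\gap{st}$ agree. The
missing entries of $\sigma(S)$ are then given by \eqref{eq:ptolemy}.

If $s$ or $t$ is $\infty$, the two shapes depend on increments of
$\Gamma$ over disjoint intervals. Otherwise we may assume that $s<t$
and $S_1\subset[s,t]$. Then $\sigma(S_1)$ depends only on the
increments of $\Gamma$ within $[s,t]$ divided by $\Gamma(t)-\Gamma(s)$.
The shape $\sigma(S_2)$ depends only on $\Gamma(t)-\Gamma(s)$ and the
increments outside $[s,t]$. The claim follows because a vector of
independent gamma variables divided by its sum is independent of that
sum.
\end{proof}

Consequently two independent random variables with the laws of
$\sigma(S_1)$ and $\sigma(S_2)$ can be \emph{glued along $st$} to give
one with the law of $\sigma(S)$.

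\subsection{The Burke property}

Let $a,z,b,c$ be distinct and in cyclic order, with $z\in\RR$. From the
shape of these four points we read off
\begin{equation}\label{eq:UVR}
\begin{aligned}
U&=\frac{\gap{zc}}{\gap{zb}},&\qquad
V&=\frac{\gap{zc}}{\gap{za}},&\qquad
R&=\frac{\gap{za}}{\gap{zb}},\\
U^*&=\frac{\gap{bc}}{\gap{zb}},&
V^*&=\frac{\gap{ac}}{\gap{za}},&
R^*&=\frac{\gap{ab}}{\gap{zb}}.
\end{aligned}
\end{equation}
In the notation \eqref{eq:W},
\[
(U,U^*)=W(z,b;c),\qquad (V^*,V)=W(a,z;c),\qquad (R,R^*)=W(z,b;a).
\]
As $z$ is finite, a ratio $\gap{zs}/\gap{zt}$ determines
$\sigma(z,s,t)$. Indeed, if $s$ and $t$ are finite, then $\gap{st}$ is
the sum or the difference of $\gap{zs}$ and $\gap{zt}$, according to
the order of the points. If $t=\infty$, then $\gap{st}=\gap{zt}$, and
similarly if $s=\infty$. So $U^*$, $V^*$ and $R^*$ are deterministic
functions of $U$, $V$ and $R$ respectively, and we use the star to
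denote these functions. With $(\omega^1,\omega^2)=W(a,b;c)$, the
definitions and \eqref{eq:ptolemy} give
\begin{equation}\label{eq:quad}
R=U/V,\qquad U=\omega^1+\omega^2R,\qquad
\omega^1R^*=RV^*,\qquad \omega^2R^*=U^*.
\end{equation}

The next lemma is the local Burke property of
\cite{Sep,CSS,Thi,BRS,CN}, with one proof for all four models.

\begin{lemma}\label{lem:flip}
Let $U,V,\omega$ be independent, with the laws of $\gap{zc}/\gap{zb}$,
$\gap{zc}/\gap{za}$ and $W(a,b;c)$. Put
\[
R=U/V,\qquad \dw=(RV^*/R^*,\ U^*/R^*),\qquad
U'=\omega^1+\omega^2R,\qquad V'=U'/R.
\]
\begin{enumerate}
\item The variables $R$ and $\dw$ are independent, and $(R,R^*)$ has
law $\mu(z,b;a)$.
\item The variables $U',V',R,\omega$ are read off by \eqref{eq:UVR} and
\eqref{eq:W} from one random shape with the law of $\sigma(a,z,b,c)$.
In particular, they satisfy \eqref{eq:quad}.
\item We have $(U',V',\dw)\eqd(U,V,\omega)$.
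\end{enumerate}
\end{lemma}

\begin{proof}
Glue the triangles determined by $U$ and $V$ along $zc$. The result has
the law of $\sigma(a,z,b,c)$. Cut it along $ab$. By \eqref{eq:quad},
the two pieces are the triangles determined by $R$ and $\dw$, so
Lemma~\ref{lem:glue} gives (1). Now glue the triangle of $R$ to that of
$\omega$ along $ab$. This second quadrilateral also has the law of
$\sigma(a,z,b,c)$, and it is independent of $\dw$. By \eqref{eq:quad},
cutting it along $zc$ gives the triangles determined by $U'$ and $V'$.
This proves (2), and Lemma~\ref{lem:glue} gives (3).
\end{proof}

\begin{notation}\label{not:rectangle}
Let $\Lambda=[0,M]\times[0,N]$ and $\Lambda^\circ=[0,M)\times[0,N)$ be
rectangles in $\ZZ^2$. Fix row parameters $a_0,\dots,a_N$ and column
parameters $b_0,\dots,b_M$ with $a_N=b_M=z\in J_0$ and
\[
a\preceq a_j\prec z\prec b_i\preceq b\qquad(i<M,\ j<N).
\]
Give the vertices $(i,j)\neq(M,N)$ independent weights with laws
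$\mu(a_j,b_i;c)$. Let $h(x)=Z(x,(M,N))$, and attach to the edges of
$\Lambda$ the \emph{ratios}
\[
U_x=h(x)/h(x+e_1),\qquad V_x=h(x)/h(x+e_2).
\]
For $x=(i,j)\in\Lambda^\circ$, define $R_x$ and the \emph{dual weight}
$\dw_x$ from $(U,V)=(U_{x+e_2},V_{x+e_1})$ as in Lemma~\ref{lem:flip}.
Here, and for starred quantities at $x$, the parameters $a_j,b_i$ take
the place of $a,b$. The \emph{face} of $x$ is the square $x+[0,1]^2$.
\end{notation}

\begin{proposition}\label{prop:burke}
Use Notation~\ref{not:rectangle}, and let $P$ be a down-right path from
$(0,N)$ to $(M,0)$. The following variables are mutually independent:
the ratios on the edges of $P$, the $\omega_x$ for faces below $P$, and
the $\dw_x$ for faces above $P$. For $x=(i,j)$, the variables $U_x$,
$V_x$ and $\dw_x$ have the laws of $\gap{zc}/\gap{zb_i}$,
$\gap{zc}/\gap{za_j}$ and $W(a_j,b_i;c)$.
\end{proposition}

\begin{proof}
On the top row $\omega_x=(U_x,U_x^*)$, and on the right column
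$\omega_x=(V_x^*,V_x)$. So the claim holds for the path along these two
sides. Any other path is reached from this one by moves that replace
the top and right edges of a face by its left and bottom edges. Since
$R_x=h(x+e_2)/h(x+e_1)$ and $h$ is harmonic at $x$, we have
$U_x=\omega^1_x+\omega^2_xR_x$ and $V_x=U_x/R_x$. Thus such a move
replaces $(U_{x+e_2},V_{x+e_1},\omega_x)$ by $(U_x,V_x,\dw_x)$ through
the map of Lemma~\ref{lem:flip}(3), and so it preserves the claim.
\end{proof}

\section{Darboux transforms and staircases}\label{sec:staircases}

The aim of this section is Proposition~\ref{prop:consistent}, which
assembles the staircases into a single law on the quadrant. To prove
it, we reduce a staircase with $k$ directions to one with $k-1$.

\subsection{The Darboux transform}

The function $g$ below is a normalized discrete Wronskian of $h$ and
$f$. We call it the \emph{Darboux transform} of $f$.

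\begin{lemma}\label{lem:darboux}
Use Notation~\ref{not:rectangle}, and let $f\colon\Lambda\to\RR$ be
harmonic on $\Lambda^\circ$. There is a unique function $g$ on
$\Lambda\setminus\{(M,N)\}$ such that
\begin{align}
f(x)&=U_xf(x+e_1)+U_x^*g(x) &&\text{if $x+e_1\in\Lambda$},\label{eq:DU}\\
f(x)&=V_xf(x+e_2)-V_x^*g(x) &&\text{if $x+e_2\in\Lambda$},\label{eq:DV}\\
f(x+e_2)&=R_xf(x+e_1)+R_x^*g(x) &&\text{if $x\in\Lambda^\circ$}.\label{eq:DR}
\end{align}
It is harmonic on $\Lambda^\circ$ for the dual weights $\dw$.
\end{lemma}

\begin{proof}
Define $g$ by \eqref{eq:DU} on the top row, by \eqref{eq:DV} on the
right column, and by \eqref{eq:DR} on $\Lambda^\circ$. Let
$x\in\Lambda^\circ$. Using \eqref{eq:DR} to eliminate $f(x+e_2)$ or
$f(x+e_1)$ from the harmonicity equation, we get
\begin{align*}
f(x)&=(\omega_x^1+\omega_x^2R_x)f(x+e_1)+\omega_x^2R_x^*\,g(x)\\
&=(\omega_x^1/R_x+\omega_x^2)f(x+e_2)-(\omega_x^1R_x^*/R_x)\,g(x).
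\end{align*}
By Lemma~\ref{lem:flip}(2), these are \eqref{eq:DU} and \eqref{eq:DV}.

Now write $U=U_{x+e_2}$, $V=V_{x+e_1}$ and $y=x+e_1+e_2$. Then
\[
f(x+e_2)=Uf(y)+U^*g(x+e_2),\qquad f(x+e_1)=Vf(y)-V^*g(x+e_1).
\]
Substitute these in \eqref{eq:DR}. Since $R_x=U/V$, the terms in $f(y)$
cancel, leaving
\[
R_x^*g(x)=R_xV^*g(x+e_1)+U^*g(x+e_2).
\]
This is harmonicity for $\dw_x$.
\end{proof}

\subsection{Removing one direction}

In an $(m,n)$-staircase, each rectangle with corners $0$ and $v_l$ is
of the kind in Notation~\ref{not:rectangle}, with $z=z_l$ and $h=f_l$.
Suppose $k\geq2$, and use that notation for $l=1$, so that $M=m+k-1$
and $N=n$. The dual weights are defined in rows $0,\dots,n-1$. Extend
them to the higher rows by $\dw_x=\omega_{x+e_2}$.

\begin{lemma}\label{lem:peel}
The weights $\dw$ form an $(m,n)$-staircase for $(z_2,\dots,z_k)$. This
staircase, the ratios $U_x$ on the bottom row, and the ratios $V_x$ on
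the left side of $\Lambda$ are mutually independent. For $l\geq2$, the
Darboux transform of $f_l$ is the partition function $g_l(x)$ from $x$
to $v_l-e_2$ in the environment $\dw$. In particular,
\begin{equation}\label{eq:bottom}
f_l(ie_1)=\sum_{j=i}^{M-1}U_{ie_1}\cdots U_{(j-1)e_1}\,U^*_{je_1}\,g_l(je_1)
\qquad(0\leq i\leq M).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:burke} to the path along the left and
bottom sides of $\Lambda$, and note that the weights above row $n$ are
independent of those in $\Lambda$. The row and column parameters of
$\dw$ are those of $\omega$ with $z_1$ deleted. This gives the first
two assertions.

For $x$ in row $n$ we have $g_l(x)=f_l(x+e_2)$ by the definition of
$\dw$. If also $x+e_1\in\Lambda$, then $\omega_x=(U_x,U_x^*)$, so the
harmonicity of $f_l$ at $x$ is \eqref{eq:DU} with $g=g_l$. On column
$M$, both $f_l$ and $g_l$ vanish, so \eqref{eq:DV} holds there with
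$g=g_l$. Hence $g_l$ agrees with the Darboux transform of $f_l$ on the
top and right sides of $\Lambda$. Both are harmonic for $\dw$ on
$\Lambda^\circ$, so they agree there too. Iterating \eqref{eq:DU} along
the bottom row and using $f_l(Me_1)=0$ gives \eqref{eq:bottom}.
\end{proof}

\subsection{Adding rows and columns}

\begin{lemma}\label{lem:rows}
In the $(m,n)$-staircase, the joint law of the variables
$f_l(ie_1)/f_l(0)$, for $1\leq l\leq k$ and $i\geq0$, does not depend
on $n$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:burke}, the ratios $U_{ie_1}$ of $f_1$ are
independent, with laws that do not depend on $n$. This settles $k=1$.
For $k\geq2$, equation \eqref{eq:bottom} is linear in $g_l$. It
therefore expresses the variables in question as a fixed function of
the $U_{ie_1}$ and the $g_l(ie_1)/g_l(0)$. By Lemma~\ref{lem:peel}
these two families are independent, and by induction on $k$ the law of
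the second does not depend on $n$.
\end{proof}

\begin{proposition}\label{prop:consistent}
For each $\bz=(z_1\prec\dots\prec z_k)$ in $J_0$ there is a law
$\nu^{\bz}$ for an environment $\omega$ on $\ZZ_{\geq0}^2$ together
with positive harmonic functions $F_1,\dots,F_k$, with the following
properties.
\begin{enumerate}
\item For all $m,n$, the weights on $[0,m)\times[0,n)$ and the $F_l$ on
$[0,m]\times[0,n]$ have the same joint law as the weights and the
$f_l/f_l(0)$ in the $(m,n)$-staircase.
\item The pair $(\omega,F_l)$ has law $\nu^{z_l}$.
\item Under $\nu^z$, the ratios of the harmonic function along any one
row are independent copies of $\gap{zc}/\gap{zb}$. Those along any one
column are independent copies of $\gap{zc}/\gap{za}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n'\geq n$. The rows numbered $n$ and above in the
$(m,n')$-staircase form an $(m,n'-n)$-staircase. By
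Lemma~\ref{lem:rows}, the joint law of the restrictions of
$f_1,\dots,f_k$ to row $n$, each taken up to a constant factor, does
not depend on $n'$. These restrictions are independent of the weights
below row $n$. Given those weights, the values of $f_l$ below row $n$
are linear functions of its values on row $n$. Hence the laws
prescribed in (1) are consistent as $n$ varies. Exchanging the axes,
exchanging $a$ with $b$, and reversing $\bz$ shows that they are
consistent as $m$ varies. Kolmogorov's extension theorem gives (1).

For (2), apply Proposition~\ref{prop:burke} in the rectangle with
corners $0$ and $v_l$, to a path containing the top and right sides of
$[0,m]\times[0,n]$. The ratios of $f_l$ on these sides and the weights
on $[0,m)\times[0,n)$ are independent, with the same laws as when $z_l$
is the only direction. They determine $f_l/f_l(0)$ on the box. Part (3)
is also a case of Proposition~\ref{prop:burke}.
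\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to show that under $\nu^z$ the harmonic function is the
Busemann limit in direction $\xi(z)$. We first locate the direction
associated with $\nu^z$, and then compare with nearby values of $z$.
The comparison with stationary models follows the scheme of
\cite{GRSY,BRS}.

\subsection{The direction of a stationary harmonic function}

Let $(\omega,F)$ have law $\nu^z$, and let
$\theta(z)=(\EE\log F(e_1),\EE\log F(e_2))$. Thus
\[
\theta_1(z)=\EE\log\frac{\gap{zb}}{\gap{zc}},\qquad
\theta_2(z)=\EE\log\frac{\gap{za}}{\gap{zc}}.
\]
If $\infty\in J$, these formulas give $\theta(\infty)=0$.

\begin{lemma}\label{lem:theta}
The functions $\theta$ and $\xi$ are continuous on $J$. Along
$(J,\prec)$, the function $\theta_1$ strictly decreases and $\theta_2$
strictly increases. On $J_0$ we have $\theta_1'\theta_2'<0$ and
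$\xi\cdot\theta'=0$. Finally $0<\xi_1<1$, and $\xi_1$ tends to $1$ at
$a$ and to $0$ at $b$.
\end{lemma}

\begin{proof}
For finite $s,t$ we have $\EE\log\gap{st}=\psi(|s-t|)$. Therefore
\[
\theta_1'(z)=\kappa(z-b)-\kappa(z-c),\qquad
\theta_2'(z)=\kappa(z-a)-\kappa(z-c),
\]
and $\xi_1=\theta_2'/(\theta_2'-\theta_1')$, which gives
$\xi\cdot\theta'=0$. After a reflection we may assume that $\prec$ is
the increasing direction on $\TT$. Let $t$ start at $z$ and go once
round $\TT$ in the decreasing direction. It meets $a,c,b$ in that
order, while $\kappa(z-t)$ strictly decreases from $+\infty$ to
$-\infty$. Hence $\theta_1'<0<\theta_2'$ and $0<\xi_1<1$.

The limits of $\xi_1$ at finite endpoints follow from
$\psi'(0+)=\infty$. The statements at $\infty$, whether it is an
endpoint or an interior point of $J$, follow from
$\psi(t)-\log t\to0$, $t\psi'(t)\to1$ and $t^2\psi''(t)\to-1$ as
$t\to+\infty$.
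\end{proof}

For $x\in\ZZ_{\geq0}^2$ and $N>|x|$, harmonicity shows that
\[
P^F_{x,N}(y)=Z(x,y)F(y)/F(x)
\]
is a probability distribution on the vertices $y\geq x$ of level $N$.

\begin{lemma}\label{lem:direction}
Let $z\in J_0$, and let $(\omega,F)$ have law $\nu^z$. Almost surely,
for every $x$, the law of $y/N$ under $P^F_{x,N}$ converges to the
point mass at $\xi(z)$. Moreover, $\xi_1$ is strictly decreasing on
$(J,\prec)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:consistent}(3), $\log F(y)$ is a sum of
independent identically distributed terms along the bottom row, plus
such a sum along a column. The terms have finite exponential moments
near the origin. So the probability that
$|\log F(y)-\theta(z)\cdot y|>\varepsilon|y|$ is exponentially small in
$|y|$. By the Borel--Cantelli lemma, almost surely
\[
\log F(y)=\theta(z)\cdot y+o(|y|)
\]
uniformly in the quadrant. As $Z(x,y)\leq F(x)/F(y)$, it follows that
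$Z(x,y)\leq e^{-\theta(z)\cdot y+o(|y|)}$ for each $x$. This bound
concerns only $\omega$, whose law does not depend on $z$. It therefore
holds almost surely with any fixed $z'\in J_0$ in place of $z$, and so
\begin{equation}\label{eq:tilt}
P^F_{x,N}(y)\leq\exp\bigl((\theta(z)-\theta(z'))\cdot y+o(N)\bigr).
\end{equation}
Since $\xi\cdot\theta'=0$, we have, uniformly in $\zeta=y/N$,
\[
(\theta(z)-\theta(z'))\cdot\zeta
=(z-z')\bigl(\theta_1'(z)-\theta_2'(z)\bigr)\bigl(\zeta_1-\xi_1(z)\bigr)
+O\bigl((z-z')^2\bigr).
\]
Given $\varepsilon>0$, we can choose $z'$ close to $z$ on one side so
that this is at most a negative constant whenever
$\zeta_1\geq\xi_1(z)+\varepsilon$. A choice on the other side does the
same for $\zeta_1\leq\xi_1(z)-\varepsilon$. There are at most $N+1$
values of $y$, so \eqref{eq:tilt} proves the first assertion.

The total mass is $1$, so \eqref{eq:tilt} now forces
$(\theta(z)-\theta(z'))\cdot\xi(z)\geq0$ for all $z,z'\in J_0$. Adding
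the same inequality with $z$ and $z'$ exchanged gives
\[
\bigl(\xi_1(z)-\xi_1(z')\bigr)
\bigl((\theta_1-\theta_2)(z)-(\theta_1-\theta_2)(z')\bigr)\geq0.
\]
By Lemma~\ref{lem:theta}, $\xi_1$ is nonincreasing on $J$. It is real
analytic on each of the one or two intervals that make up $J_0$. It is
not constant on either, because it takes values in $(0,1)$ and tends to
$0$ or $1$ at an endpoint. Hence it is strictly decreasing.
\end{proof}

\subsection{Convergence of the ratios}

For $y\geq x$ with $y\neq x$, put $\rho_x(y)=Z(x+e_1,y)/Z(x,y)$.

\begin{lemma}\label{lem:sandwich}
Let $z^-\prec z^+$ be in $J_0$, and suppose that $(\omega,F^\pm)$ has
law $\nu^{z^\pm}$. Almost surely, for every $x\in\ZZ_{\geq0}^2$, every
$z$ with $z^-\prec z\prec z^+$, and every sequence $y_n$ with direction
$\xi(z)$,
\begin{equation}\label{eq:sandwich}
\frac{F^+(x+e_1)}{F^+(x)}\leq\liminf_{n}\rho_x(y_n)\leq
\limsup_{n}\rho_x(y_n)\leq\frac{F^-(x+e_1)}{F^-(x)}.
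\end{equation}
\end{lemma}

\begin{proof}
Let $y,y'$ be on the same level, with $y$ having the larger first
coordinate. The Lindstr\"om--Gessel--Viennot lemma gives
\[
Z(x+e_1,y)Z(x+e_2,y')\geq Z(x+e_1,y')Z(x+e_2,y).
\]
Together with the harmonicity of $Z(\cdot,y)$ and $Z(\cdot,y')$ at $x$,
this shows that $0\leq\rho_x(y')\leq\rho_x(y)\leq1/\omega^1_x$. Also
\[
\frac{F^\pm(x+e_1)}{F^\pm(x)}=\sum_yP^{F^\pm}_{x,N}(y)\,\rho_x(y).
\]
Take $N=|y_n|$. By Lemma~\ref{lem:direction}, all but $o(1)$ of the
mass of $P^{F^-}_{x,N}$ lies on vertices with a larger first coordinate
than $y_n$. All but $o(1)$ of the mass of $P^{F^+}_{x,N}$ lies on
vertices with a smaller one. The inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit} and Theorem~\ref{thm:main}]
The statement about $\xi_1$ follows from Lemmas~\ref{lem:theta}
and~\ref{lem:direction}. Fix $z\in J_0$ and $x\geq0$, let $(\omega,F)$
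have law $\nu^z$, and set
\[
\Delta=\lim_{\varepsilon\downarrow0}\ \limsup_{N\to\infty}\
\max_{\substack{|y|=N\\ \|y/N-\xi(z)\|\leq\varepsilon}}
\left|\log\rho_x(y)-\log\frac{F(x+e_1)}{F(x)}\right|.
\]
Choose $z^-\prec z\prec z^+$ in $J_0$. By
Proposition~\ref{prop:consistent}(2), we may realize $(\omega,F)$ as
part of $(\omega,F^-,F,F^+)$ with law $\nu^{(z^-,z,z^+)}$.
Lemma~\ref{lem:sandwich}, applied to $(F^-,F)$ and to $(F,F^+)$, shows
that $F(x+e_1)/F(x)$ lies between the outer terms of
\eqref{eq:sandwich}. Applied to $(F^-,F^+)$, it then bounds $\Delta$ by
the logarithm of the quotient of those terms. Hence
\[
\EE\Delta\leq\theta_1(z^-)-\theta_1(z^+).
\]
Letting $z^\pm\to z$, we get $\Delta=0$ almost surely.

If $z=\infty\in J$, use $F=1$ and $\nu^{(z^-,z^+)}$ instead. Here $c$
lies between $a$ and $b$ in $\RR$, so $\gap{z^+b}<\gap{z^+c}$ and
$\gap{z^-b}>\gap{z^-c}$. Thus $1$ lies between the outer terms of
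\eqref{eq:sandwich}, and the same argument applies.

So the ratios $\rho_x(y_n)$ converge to the corresponding ratios of
$F$. By harmonicity the same holds for vertical edges. Multiplying
along a path gives $Z(x,y_n)/Z(0,y_n)\to F(x)$ throughout the quadrant.
The existence of positive finite limits is a property of $\omega$
alone, so translation invariance extends it to all of $\ZZ^2$. The
limit $h_z$ is harmonic, and Proposition~\ref{prop:limit} is proved.

We have also shown that $F=h_z$ almost surely under $\nu^z$. By
Proposition~\ref{prop:consistent}(2), $F_l=h_{z_l}$ for every $l$
almost surely under $\nu^{\bz}$. Now Theorem~\ref{thm:main} is
Proposition~\ref{prop:consistent}(1).
\end{proof}

\section{The law at a vertex and on a line}\label{sec:laws}

We now specialize Theorem~\ref{thm:main} in two ways. The first
argument changes the parameters of the polymer during an induction, and
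so uses the whole family of models.

\subsection{The law at a vertex}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
At $z=\infty$ both pairs equal $(1,1)$, so we may restrict to
$z_1\prec\dots\prec z_k$ in $J_0$. On each side, the second entry of
each pair is determined by the first entry and the weight. The formula
is the same in both cases, being harmonicity on the left and
\eqref{eq:ptolemy} on the right. By Theorem~\ref{thm:main}, it is
therefore enough to show that in the $(1,1)$-staircase
\begin{equation}\label{eq:vertexclaim}
\left(\omega_0,\ \Bigl(\frac{f_l(e_1)}{f_l(0)}\Bigr)_{l\leq k}\right)\eqd
\left(W(a,b;c),\ \Bigl(\frac{\gap{z_lb}}{\gap{z_lc}}\Bigr)_{l\leq k}\right).
\end{equation}
We use induction on $k$, for all $(a,b,c)$ at once. The case $k=1$ is
Lemma~\ref{lem:flip}(2).

Let $k\geq2$, and consider first the $(1,0)$-staircase. If we delete
$v_1$, what remains is the $(1,1)$-staircase of the
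$(z_1,b;c)$-polymer for $(z_2,\dots,z_k)$. Moreover
$f_1(e_1)/f_1(0)=1/\omega_0^1$, where $\omega_0$ has law
$\mu(z_1,b;c)$. The induction hypothesis for this polymer gives
\begin{equation}\label{eq:edge}
\bigl(f_l(e_1)/f_l(0)\bigr)_{1\leq l\leq k}\eqd
\bigl(\gap{z_lb}/\gap{z_lc}\bigr)_{1\leq l\leq k}.
\end{equation}
By Lemma~\ref{lem:rows}, this also holds in the $(1,1)$-staircase of
the $(a,b;c)$-polymer, to which we now return.

The ratio $V_0=f_1(0)/f_1(e_2)$ has the law of $\gap{z_1c}/\gap{z_1a}$.
By Lemma~\ref{lem:peel} and \eqref{eq:bottom}, it is independent of the
left side of \eqref{eq:edge}. By Lemma~\ref{lem:glue} for the chord
$z_1c$, the variable $\gap{z_1c}/\gap{z_1a}$ is independent of the
right side. So these two variables may be appended to \eqref{eq:edge}.
Finally, by Lemma~\ref{lem:flip}(2) and \eqref{eq:quad}, $\omega_0$ is
the same function of $(U_0,V_0)$ as $W(a,b;c)$ is of
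$(\gap{z_1c}/\gap{z_1b},\gap{z_1c}/\gap{z_1a})$. This proves
\eqref{eq:vertexclaim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exceptional}]
Fix a countable dense set $D\subset J_0$, and put
$r_x(z)=h_z(x+e_1)/h_z(x)$ for $z\in D$. By translation invariance,
\eqref{eq:sandwich} holds almost surely for all $x\in\ZZ^2$ and all
$z^\pm\in D$, with $F^\pm=h_{z^\pm}$. In particular each $r_x$ is
monotone. So, outside a countable subset of $J$, the left and right
limits of $r_x$ agree for every $x$. At such a point $z$,
\eqref{eq:sandwich} shows that $\rho_x(y_n)$ has a limit in
$(0,1/\omega_x^1)$ along every sequence with direction $\xi(z)$. By
harmonicity the vertical ratios also have positive limits, and $z$ is
not exceptional.

By Theorem~\ref{thm:vertex}, $r_0$ has the law of
$z\mapsto\gap{zb}/\gap{zc}$ on $D$. Given $\Gamma$ at the finite points
among $b$ and $c$, this is a nonconstant M\"obius function of
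$\Gamma(z)$. Hence $r_0$ has a dense set of jumps. Let $z$ be one of
them, and choose points $t_n\in D$ that tend to $z$ alternately from
the two sides. By Proposition~\ref{prop:limit} we can choose $y_n$ with
$|y_n|\geq n$ such that $y_n/|y_n|$ is within $1/n$ of $\xi(t_n)$ and
$\rho_0(y_n)$ is within $1/n$ of $r_0(t_n)$. Then $y_n$ has direction
$\xi(z)$, and $\rho_0(y_n)$ does not converge.
\end{proof}

\subsection{The multiline description}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Define $U_x,V_x,R_x,\dw_x$ on all of $\ZZ^2$ from $h=h_{z_1}$, by the
formulas of Notation~\ref{not:rectangle}. For $l\geq2$, let $g_l$ be
the Darboux transform of $h_{z_l}$. These are all local expressions. So
Theorem~\ref{thm:main} and translation invariance carry
Proposition~\ref{prop:burke} and Lemma~\ref{lem:darboux} over to every
finite box of $\ZZ^2$. In the same way, Lemma~\ref{lem:peel} and
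Theorem~\ref{thm:main} for $(z_2,\dots,z_k)$ show that $g_l>0$ and
\[
\bigl(\dw,\ (g_l/g_l(0))_{l\geq2}\bigr)\eqd\bigl(\omega,\ (h_{z_l})_{l\geq2}\bigr).
\]
In particular, $g_l/g_l(0)$ is almost surely the Busemann limit of the
environment $\dw$ in direction $\xi(z_l)$.

Put $x_i=(-i-1,i)$ and $(p_i^1,q_i^1)=(R_{x_i},R^*_{x_i})$. Apply
Proposition~\ref{prop:burke} to the zigzag path between levels $0$ and
$1$. It shows that the ratios $U_{x_i+e_2}$ and $V_{x_i+e_1}$ and the
dual weights on levels $\geq0$ are independent. By
Lemma~\ref{lem:flip}(1), the pairs $(p_i^1,q_i^1)$ are then independent
with law $\mu(z_1,b;a)$, and independent of the dual weights on levels
$\geq-1$. The quotients $g_l(x_i)/g_l(x_0)$ are Busemann limits for
$\dw$, so they are functions of those dual weights. They are therefore
independent of $(p^1,q^1)$.

We have $h_{z_1}(-i,i)=H_1(i)$, which proves the case $k=1$. For
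$l\geq2$, write $u_l(i)=h_{z_l}(-i,i)/H_1(i)$. Equation \eqref{eq:DR}
at $x_i$ becomes
\[
u_l(i+1)-u_l(i)=q_i^1\,g_l(x_i)/H_1(i+1).
\]
By the case $k=1$ and the law of large numbers, as $i\to-\infty$,
\[
i^{-1}\log u_l(i)\to(\theta_2-\theta_1)(z_l)-(\theta_2-\theta_1)(z_1).
\]
This is positive by Lemma~\ref{lem:theta}, so $u_l(i)\to0$. Summing the
differences shows that $i\mapsto h_{z_l}(-i,i)$ is the image of
$i\mapsto g_l(x_i)$ under $Q_1$. By induction on $k$ and translation
invariance, the functions $i\mapsto g_l(x_i)$, each up to a constant
factor, have the joint law of the $Q_2\cdots Q_{l-1}H_l$. Since $Q_1$
is linear, this proves the first statement.

For the row, take $x_i=(-i-1,0)$ and $(p_i^1,q_i^1)=(U_{x_i},U^*_{x_i})$.
By Proposition~\ref{prop:burke}, these pairs are independent with law
$\mu(z_1,b;c)$, and independent of the dual weights in rows $\geq0$.
The argument is then the same, with \eqref{eq:DU} in place of
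\eqref{eq:DR} and $-\theta_1$ in place of $\theta_2-\theta_1$.
\end{proof}

\section{Formulas for non-intersecting paths}\label{sec:paths}

We finish by proving Theorem~\ref{thm:paths}. By the
Lindstr\"om--Gessel--Viennot lemma, $Z(X,Y)$ is the minor of the matrix
$(Z(x,y))$ with rows $X$ and columns $Y$. For distinct directions the
limit is therefore a determinant of Busemann functions, which the first
lemma evaluates. The second lemma lets us merge directions.

\begin{lemma}\label{lem:det}
Suppose the functions $\phi_l=Q_1\cdots Q_{l-1}H_l$ are finite. For
$X=(i_1<\dots<i_k)$ we have $\det(\phi_l(i_r))_{r,l=1}^k=\Psi(X)$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $l\geq2$ write $\phi_l=Q_1\chi_l$. Divide
row $r$ by $H_1(i_r)$, so that the first column consists of ones, and
take differences of consecutive rows. By \eqref{eq:HQ} and
multilinearity,
\[
\det(\phi_l(i_r))=\prod_{r=1}^kH_1(i_r)\sum_{i_r\leq j_r<i_{r+1}}\
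\prod_{r=1}^{k-1}\frac{q^1_{j_r}}{H_1(j_r+1)}\
\det(\chi_{l+1}(j_r))_{r,l=1}^{k-1}.
\]
Induction on $k$ gives \eqref{eq:Psi}.
\end{proof}

For $k$-tuples on the same level, write $X\leq X'$ if each second
coordinate in $X$ is at most the corresponding one in $X'$. The
following inequality is standard in total positivity.

\begin{lemma}\label{lem:tp}
If $X\leq X'$ and $Y\leq Y'$, then
$Z(X,Y)Z(X',Y')\geq Z(X,Y')Z(X',Y)$.
\end{lemma}

\begin{proof}
All minors of the matrix $(Z(x,y))$ between two levels are nonnegative.
Every finite matrix with this property is a limit of matrices whose
minors are all positive \cite{Whi}. So it suffices to prove the
inequality for the minors $D(X,Y)$ of a matrix of the latter kind.

We can pass from $X$ to $X'$ through $k$-tuples by raising one index at
a time by one, and likewise from $Y$ to $Y'$. The quotient of the two
sides is the product of the corresponding quotients over all pairs of
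such steps. For a single pair of steps, the Desnanot--Jacobi identity
gives
\[
D(X,Y)D(X',Y')-D(X,Y')D(X',Y)=D(X\cup X',Y\cup Y')\,D(X\cap X',Y\cap Y'),
\]
where the empty minor is $1$. The right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
First, $Z(X,Y_n)>0$ for large $n$. Indeed, each vertex of $Y_n$ is then
reachable from the corresponding vertex of $X$, and the paths that take
all their $e_2$ steps first are disjoint.

Suppose the $z_l$ are distinct and finite. Divide the $l$th column of
the determinant $Z(X,Y_n)$ by the partition function from $0$ to the
$l$th vertex of $Y_n$. By Proposition~\ref{prop:limit}, the result
tends to $\det(h_{z_l}(-i_r,i_r))$. By Theorem~\ref{thm:line} and
Lemma~\ref{lem:det}, these determinants are jointly distributed as
$\Psi(X)/\prod_l\phi_l(0)$. They are thus positive, and the theorem
follows in this case.

For general $\bz$, note that the joint law of the ratios
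$\Psi(X')/\Psi(X)$ depends continuously on $\bz$. This is clear at
finite points, since \eqref{eq:Psi} is a finite sum of positive terms.
As $z_l\to\infty\in J$ from either side, the law of large numbers for
$\Gamma$ shows that $(p^l_i,|z_l|q^l_i)$ converges in law to
$(1,\gap{ab})=W(\infty,b;a)$. The factors $|z_l|$ cancel in the ratios,
because every term of \eqref{eq:Psi} has degree $k-l$ in $q^l$.

Choose $\bz^-$ and $\bz^+$, each strictly increasing in $(J_0,\prec)$,
with $z_l^-\prec z_l\prec z_l^+$ for every $l$. Fix $X\leq X'$, and let
$L^\pm$ be the limits already obtained for $\bz^\pm$. Given a sequence
$Y_n$ as in the theorem, choose $k$-tuples $Y_n^\pm$ on the same levels
with the directions given by $\bz^\pm$. For large $n$ we have
$Y_n^-\leq Y_n\leq Y_n^+$, so Lemma~\ref{lem:tp} gives
\[
L^-\leq\liminf_n\frac{Z(X',Y_n)}{Z(X,Y_n)}\leq
\limsup_n\frac{Z(X',Y_n)}{Z(X,Y_n)}\leq L^+.
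\]
Almost surely this holds for all such sequences at once.

Now let $\bz^\pm\to\bz$ along a sequence. Both $L^-$ and $L^+$ converge
in law to $\Psi(X')/\Psi(X)$. The nonnegative variable
$\arctan L^+-\arctan L^-$ therefore has mean tending to zero. Hence
$\sup L^-=\inf L^+$ almost surely, and this common value $L$ is the
limit along every sequence $Y_n$. Moreover $L^-\to L$ in probability,
so the limits for different pairs $X\leq X'$ have the stated joint law.
In particular they are positive and finite. For arbitrary $X$ and $X'$,
compare both with a third $k$-tuple that is $\leq$ each of them, and
take the quotient.
\end{proof}

\end{document}
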